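\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ro}{r_{odd}}
\DeclareMathOperator{\codim}{codim}

\title{Odd-Ramsey numbers of arbitrary families of\\ spanning complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

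\begin{document}
\maketitle

\begin{abstract}
The odd-Ramsey number of a family of graphs is the least number of colours in an edge-colouring of $K_n$ under which every copy of a member of the family sees some colour an odd number of times. Boyadzhiyska, Das, Lesgourgues and Petrova studied the families $\{K_{i,n-i}\colon i\in T\}$. Their bounds are asymptotically tight when the largest even element $2d$ of $T$ is bounded and $t=\max T$ is not of order $\log n$. We show that the odd-Ramsey number is $\Theta(t+d\log(n/d))$ throughout the range of the parameters, and that it is $(1+o(1))(t+d\log n)$ whenever $d=n^{o(1)}$. We then study the excess over $t$. We find its order for every single graph $K_{t,n-t}$, and for fixed $d$ we prove a lower bound that is attained up to an additive constant in several cases. The main tool is a structure theorem for binary codes with no short word of odd weight.
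\end{abstract}

\section{Introduction}

Given a family of graphs $\cH$, the \emph{odd-Ramsey number} $\ro(n,\cH)$ is the smallest $r$ for which the edges of $K_n$ can be $r$-coloured so that each copy of each $H\in\cH$ has an odd number of edges in some colour. The notion goes back to Alon~\cite{Alon}, who used such colourings to build graph codes. Much of the later work concerns fixed graphs. Versteegen~\cite{Ver} proved general lower bounds, Zhang~\cite{Zhang} recently obtained a subpolynomial upper bound for every clique, and fixed complete bipartite graphs are treated in~\cite{BDLP,CHHSZ,DW}.

Boyadzhiyska, Das, Lesgourgues and Petrova~\cite{BDLP} considered the spanning families $\cF_T=\{K_{i,n-i}\colon i\in T\}$, where $T\subseteq[n/2]$. They translated the problem into one about binary linear codes with forbidden weights, a subject studied by Enomoto, Frankl, Ito and Nomura~\cite{EFIN}, by Bassalygo, Cohen and Z\'emor~\cite{BCZ} and by Sidorenko~\cite{Sid}, among others. Graphs with an odd number of edges impose no condition, so we always assume that $i(n-i)$ is even for all $i\in T$. Write $\ell(n,W)$ for the largest dimension of a binary linear code of length $n$ with no weight in $W$.

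\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{BDLP}}]\label{thm:known}
Let $T\subseteq[n/2]$ be nonempty, and let $t=\max T$.
\begin{enumerate}
\item We have $\ro(n,\cF_T)=n-\ell(n,T\cup(n-T)\cup\{n\})$.
\item If all elements of $T$ are odd, then $\ro(n,\cF_T)=t+2$.
\item If $2d$ is the largest even element of $T$, then $d\log n-C_d\le\ro(n,\cF_T)\le d\log n+d+t+2$, where $C_d$ depends only on $d$.
\item If $t$ is even, then $\ro(2t,K_{t,t})=t+1$, and $t+2\le\ro(n,K_{t,n-t})\le n-t+1$ for $n>2t$.
\end{enumerate}
\end{theorem}

Two questions on these families were left open in~\cite[Section 5]{BDLP}. The first concerns bounded $d$ and $t=\Theta(\log n)$, where the lower bound is roughly the maximum of $t$ and $d\log n$ but the upper bound is their sum. The second is what happens when $d$ grows with $n$, in particular for the single graph $K_{2d,n-2d}$.

\subsection{Results}

In view of Theorem~\ref{thm:known}(b), we assume from now on that $T$ contains an even integer. Throughout, $t=\max T$ and $2d$ is the largest even element of $T$. Thus either $t=2d$, or both $t$ and $n$ are odd. Implicit constants are absolute unless a subscript indicates otherwise. Our main result places no restriction on $n$, $t$ or $d$.

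\begin{theorem}\label{thm:main}
For all $n$ and $T$,
\[
t+d\log\frac nt-O(d)\;\le\;\ro(n,\cF_T)\;\le\;t+\min\Big\{d\log n-\log t,\;2d\log\frac nd\Big\}+O(d).
\]
\end{theorem}

\begin{corollary}\label{cor:main}\hfill
\begin{enumerate}
\item For all $n$ and $T$, we have $\ro(n,\cF_T)=\Theta(t+d\log(n/d))$.
\item If $d=o(n)$, then $(1-o(1))(t+d\log(n/d))\le\ro(n,\cF_T)\le(1+o(1))(t+2d\log(n/d))$.
\item If $d=n^{o(1)}$, then $\ro(n,\cF_T)=(1+o(1))(t+d\log n)$, whatever the value of $t$.
\end{enumerate}
\end{corollary}

Part (c) settles the first question: the sum is the truth. It also answers the second asymptotically for $d=n^{o(1)}$. For larger $d$ we do not find the leading constant in general. As we explain in Section~\ref{sec:conclusion}, doing so for all $T$ would determine the optimal redundancy of high-rate binary linear codes.

When $t$ is the dominant term, one would like to know how many further colours are needed.

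\begin{theorem}\label{thm:excess}
If $d\ge2$ or $t$ is even, then
\[
\ro(n,\cF_T)-t=\Omega\big(\min\{n-2t,\;d\log(n/d)\}\big).
\]
Consequently, $\ro(n,\cF_T)=t+\Theta(d\log(n/d))$ whenever $d\ge2$ and $t\le0.49n$, and for every even $t\le n/2$,
\[
\ro(n,K_{t,n-t})=t+1+\Theta\Big(t\log\frac n{2t}\Big).
\]
\end{theorem}

For $d=1$, Theorem~\ref{thm:main} already gives $\ro(n,\cF_T)=t+\log(n/t)+O(1)$. For other fixed values of $d$, its lower bound can be sharpened. Let $\theta=3/2^{2/3}$, so that $1/\log\theta\approx1.089$.

\begin{theorem}\label{thm:fixed}
Let $d$ be fixed, let $n\to\infty$, and suppose that $t\le n/2-\sqrt n$. Then
\[
\ro(n,\cF_T)\ge t+d\log n-\lceil d/2\rceil\log t-O_d(1).
\]
Moreover, the following hold.
\begin{enumerate}
\item If $d\le2$, then $\ro(n,\cF_T)=t+d\log n-\log t+O(1)$.
\item If $d$ is odd, $t\ge n/3$ and $T$ contains no multiple of $4$, then $\ro(n,\cF_T)=t+\frac{d-1}2\log n+O_d(1)$.
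\item If $d=3$, $t\ge n/3$ and $4\in T$, then $\ro(n,\cF_T)=t+(1/\log\theta+o(1))\log n$.
\end{enumerate}
\end{theorem}

So the lower bound is attained up to an additive constant in (a) and (b). Parts (b) and (c) together show that $n$, $t$ and $d$ alone do not determine $\ro(n,\cF_T)$ to this precision.

For $t=2d$, Theorem~\ref{thm:main} needs only standard tools from coding theory. The main work is to show that the costs of an odd and an even element of $T$ add up. We first prove that an efficient code missing the single odd weight $t$ misses almost all smaller odd weights. We then prove that such a code comes with a partition of its coordinates into about $t$ blocks, each of which is a parity check for the even words. These checks do little to exclude the weight $2d$, so further checks are needed for that purpose.

\paragraph{Organisation of the paper.}
Section~\ref{sec:codes} contains the two structural results on codes. We use them in Section~\ref{sec:general} to prove Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:excess}, and in Section~\ref{sec:fixed} to prove Theorem~\ref{thm:fixed}. Section~\ref{sec:conclusion} discusses what remains open.

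\paragraph{Notation.}
Logarithms are binary, and $[n/2]=\{1,\dots,\lfloor n/2\rfloor\}$. All codes are binary and linear. We identify a vector with its support, so $|v|$ is the weight of $v$ and addition is symmetric difference. The all-one vector is $\one$. For a linear map $h$ and a coordinate $x$, we write $h(x)$ for $h(\{x\})$. The subcode of even-weight words of $\cC$ is $\cC_0$. If $\cP$ is a partition of $[n]$ into \emph{blocks}, then $\cE(\cP)$ is the code of all sets meeting every block in an even number of elements. A \emph{pair} or \emph{triple} always lies inside one block.

\section{Codes with a forbidden weight}\label{sec:codes}

Call a code $\cC\subseteq\F_2^n$ \emph{$T$-free} if it contains $\one$ and has no word with weight in $T$. Adjoining $\one$ to a code, or passing to a hyperplane that misses $\one$, turns Theorem~\ref{thm:known}(a) into
\begin{equation}\label{eq:codim}
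\ro(n,\cF_T)=1+\min\{\codim\cC\colon\cC\text{ is $T$-free}\}.
\end{equation}
Here $\codim\cC_0\le1+\codim\cC$, with equality for odd $n$. Let $T_0$ be the set of even elements of $T$. Monotonicity and Theorem~\ref{thm:known}(b),(d) give the first inequality below. Intersecting a $T_0$-free code with a $(T\setminus T_0)$-free code gives the second:
\begin{equation}\label{eq:basic}
t+1\le\ro(n,\cF_T)\le t+1+\ro(n,\cF_{T_0}).
\end{equation}

\subsection{Coding theory results}

We use three standard facts; see~\cite{MS}.
\begin{enumerate}[label=(F\arabic*)]
\item (Gilbert--Varshamov.) Every code of length $N$ and minimum distance greater than $w$ is contained in another such code of codimension at most $\log\sum_{i\le w}\binom Ni$. For $w\le N$, this is at most $w\log(eN/w)$.
\item (BCH.) If $q$ is a power of $2$, then no nonempty set $S\subseteq\F_q$ of even size at most $2k$ satisfies $\sum_{x\in S}x^j=0$ for all $j\in\{1,3,\dots,2k-1\}$.
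\item (Plotkin.) A code of codimension at most $s$ and length at least $s+2$ has a nonzero word of weight at most $\frac23(s+2)$. To see this, average over a two-dimensional subcode supported on $s+2$ coordinates.
\end{enumerate}

The next lemma is a routine instance of Delsarte's method~\cite{Del}. For fixed $w$, the estimate is in~\cite{BCZ}. We give the proof because we need the dependence on $w$.

\begin{lemma}\label{lem:kraw}
Let $w\ge2$ be even. A code of length $N$ with no word of weight $w$ has codimension at least $\frac w2\log\frac N{16w}$.
\end{lemma}

\begin{proof}
We may assume that $N\ge16w$. For $y\in\F_2^N$, put $p_j=j!\sum_{|x|=j}(-1)^{x\cdot y}$ and $\xi=p_1$. Then $p_{j+1}=\xi p_j-j(N-j+1)p_{j-1}$. Hence $p_w$, as a polynomial in $\xi$, is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and other entries at most $\sqrt{wN}$ in absolute value. It is an even polynomial, so $p_w=\prod_{i=1}^{w/2}(\xi^2-\xi_i^2)$ with $0\le\xi_i^2\le4wN$. In particular, $p_w\ge-(4wN)^{w/2}$ for every $y$.

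Let $s$ be the codimension. As there is no word of weight $w$, the sum of $p_w$ over the $2^s$ words $y$ of the dual code is zero. The word $y=0$ contributes at least $(N/2)^w$. Therefore $2^s(4wN)^{w/2}\ge(N/2)^w$, as required.
\end{proof}

\subsection{From one missing weight to many}

Our first structural result uses pairs of coordinates that can be exchanged without changing the weight of a word. This idea comes from the binormal form of Enomoto, Frankl, Ito and Nomura~\cite{EFIN}.

\begin{proposition}\label{prop:gap}
Let $t$ and $g$ be positive integers such that $\Delta=n-2t\ge2^{12}g$, and put $L=\log(\Delta/(2^{10}g))\ge2$. Let $\cC\subseteq\F_2^n$ have no word of weight $t$, and suppose that $\codim\cC_0\le t+g$. Then every $z\in\cC$ with $|z|\equiv t\pmod2$ satisfies $|z|\ge t-2g/L$.
\end{proposition}

\begin{proof}
Suppose not, and choose a counterexample $z$ of largest weight. Then $u=t-|z|$ is even and $u>2g/L$. Let $h\colon\F_2^n\to\F_2^n/\cC_0$ be the quotient map. Choose a maximal collection of disjoint sets $\{x_1,y_1\},\dots,\{x_j,y_j\}$, with $x_i\in z$ and $y_i\notin z$, for which the vectors $h(x_i)+h(y_i)$ are linearly independent. Let $U$ be their span. Let $\cC^*$ be the code on the unused coordinates consisting of all $v$ with $h(v)\in U$.

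Every $v\in\cC^*$ becomes a word of $\cC_0$ after adding some of the sets $\{x_i,y_i\}$, so $|v|$ is even. Adding these sets to $z+v$ does not change its weight. Hence $\cC$ contains a word of weight $|z+v|$ for every $v\in\cC^*$.

We claim that $j=|z|$. Otherwise some $x\in z$ is unused, and by maximality $h(x)+h(y)\in U$ for every unused $y\notin z$. There are at least $n-2|z|\ge u$ such $y$, and any $u$ of them form a word of $\cC^*$. This gives a word of weight $t$ in $\cC$, a contradiction.

Thus $\cC^*$ has length $n-2|z|=\Delta+2u$ and codimension at most $t+g-|z|=g+u$, and its words are disjoint from $z$. It has no word of weight $u$. By the choice of $z$, its nonzero words have weight at least $u-2g/L\ge u-g$. Now (F3) gives $u-g\le\frac23(g+u+2)$, so $u\le9g$. Lemma~\ref{lem:kraw} gives $g+u\ge\frac u2\log\frac\Delta{16u}$, and therefore
\[
g\ge\frac u2\log\frac\Delta{64u}\ge\frac{uL}2>g,
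\]
which is absurd.
\end{proof}

\subsection{The block structure}

The next result describes codes whose codimension is not much larger than their least odd weight. It is related in spirit to Lev's work~\cite{Lev} on generating sets of binary spaces with large diameter.

\begin{proposition}\label{prop:blocks}
Let $n$ be odd, and let $\cC\subseteq\F_2^n$ contain $\one$. Let $\tau$ be the least odd weight in $\cC$, and put $s=\codim\cC_0-\tau$. Then $s\ge0$, and there is a partition $\cP$ of $[n]$ into at most $\tau+1$ blocks, at most one of even size, with the following properties.
\begin{enumerate}
\item The code $\cC_0$ is a subspace of $\cE(\cP)$ of codimension at most $33s$.
\item For every $d\ge1$, there is a linear map $h\colon\F_2^n\to\F_2^{s+48d}$ such that every $v\in\cE(\cP)$ with $|v|\le2d$ and $h(v)=0$ lies in $\cC_0$.
\end{enumerate}
\end{proposition}

A block of odd size $p$ contains at least $(p-1)/4$ disjoint triples, and a block of even size $p$ contains at least $(p-2)/4$. Hence,
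\begin{equation}\label{eq:triples}
\text{if $\tau\le n/2$ and $n\ge36$, then $\cP$ has at least $n/9$ disjoint triples.}
\end{equation}

The proposition rests on an extension lemma, which we prove afterwards. Recall that the \emph{covering radius} of a code is the largest minimum weight of a coset. It is at most the codimension.

\begin{lemma}\label{lem:extend}
Let $\cC'\subseteq\F_2^X$ have covering radius $\rho$, and let $\phi\colon\cC'\to\F_2^Z$ be linear with $|\phi(c)|\le|c|$ for all $c\in\cC'$. Then there are a linear extension $\psi\colon\F_2^X\to\F_2^Z$ of $\phi$ and a set $W\subseteq Z$ with $|W|\le32\rho$ such that $|\psi(x)\setminus W|\le1$ for every $x\in X$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $Z\in\cC$ have weight $\tau$, and put $X=[n]\setminus Z$. For $c\in\cC_0$ we have $|Z+c|\ge|Z|$, that is,
\begin{equation}\label{eq:join}
|c\cap Z|\le|c\setminus Z|.
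\end{equation}
So restriction to $X$ is injective on $\cC_0$, and its image $\cC'$ has codimension $s$ in $\F_2^X$. In particular, $s\ge0$. Let $\rho\le s$ be the covering radius of $\cC'$. Apply Lemma~\ref{lem:extend} to the map $\phi(c\cap X)=c\cap Z$, and for $i\in Z\setminus W$ put
\[
B_i=\{i\}\cup\{x\in X\colon i\in\psi(x)\}.
\]
These sets are disjoint, and each $c\in\cC_0$ meets each of them evenly, since $\psi$ extends $\phi$. Taking $c=\one+Z=X$ shows that $|B_i|$ is odd. Let $\cP$ consist of the sets $B_i$ and, if there are any, one block of all remaining coordinates. The words of $\cC_0$ are even, so $\cC_0\subseteq\cE(\cP)$. As $\cE(\cP)$ has codimension at least $\tau-|W|$, the codimension of $\cC_0$ in it is at most $s+|W|\le33s$. This proves (a).

For (b), let $Y\subseteq X$ have weight $\rho$ and be of minimum weight in its coset of $\cC'$. Then $|c'\cap Y|\le|c'\setminus Y|$ for all $c'\in\cC'$. Together with \eqref{eq:join}, this gives
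\begin{equation}\label{eq:four}
|c|\le4|c\setminus(Z\cup Y)|\qquad\text{for all }c\in\cC_0.
\end{equation}
By (F1), there is a code $\cB\subseteq\F_2^{W\cup Y}$ of minimum distance greater than $8d$ whose codimension is at most
\[
\log\sum_{i\le8d}\binom{33\rho}i\le\log\Big(64^{8d}\big(1+\tfrac1{64}\big)^{33\rho}\Big)\le48d+\rho.
\]
Let $\cD=\cC_0+\cB+\F_2^{Z\setminus W}$. The sum is direct by \eqref{eq:four}, so
\[
\codim\cD\le(s+\tau)-(|W|-48d)-(\tau-|W|)=s+48d.
\]
Let $h$ be a linear map with kernel $\cD$. Suppose that $v\in\cE(\cP)$ has $|v|\le2d$ and $v=c+\beta+\zeta$, where $c\in\cC_0$, $\beta\in\cB$ and $\zeta\subseteq Z\setminus W$. Since $v$ and $c$ agree outside $Z\cup Y$, \eqref{eq:four} gives
\[
|\beta|\le|v\cap(Z\cup Y)|+|c|\le4|v|\le8d.
\]
Hence $\beta=0$ and $\zeta=v+c\in\cE(\cP)$. But $B_i$ meets $Z\setminus W$ only in $i$, so $\zeta=0$ and $v\in\cC_0$.
\end{proof}

For the lemma, we apply the linearity test of Blum, Luby and Rubinfeld~\cite{BLR} in each coordinate, using the Fourier-analytic estimate from~\cite{BCHKS}.

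\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $\pi\colon\F_2^X\to H=\F_2^X/\cC'$ be the quotient map. For each $a\in H$, choose a representative $\sigma(a)$ of weight at most $\rho$. Let $\psi_0$ be any linear extension of $\phi$, and put $F=\psi_0\circ\sigma$. For all $a,b\in H$, the vector
\[
F(a)+F(b)+F(a+b)=\phi\big(\sigma(a)+\sigma(b)+\sigma(a+b)\big)
\]
has weight at most $3\rho$. Let $\varepsilon_i$ be the probability that its $i$th coordinate is nonzero, for uniformly random $a$ and $b$. Thus $\sum_i\varepsilon_i\le3\rho$.

For $f=(-1)^{F_i}$, Parseval's identity gives $1-2\varepsilon_i=\sum_\lambda\hat f(\lambda)^3\le\max_\lambda\hat f(\lambda)$. So some linear functional $\Lambda_i$ differs from $F_i$ on at most an $\varepsilon_i$-fraction of $H$. Set $\psi=\psi_0+\Lambda\circ\pi$, where $\Lambda=(\Lambda_i)_{i\in Z}$. Then $\psi$ extends $\phi$, and the average of $|\psi(\sigma(a))|$ over $a\in H$ is at most $3\rho$.

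For any $v\in\F_2^X$ and $a\in H$, the word $v+\sigma(a)+\sigma(a+\pi(v))$ lies in $\cC'$ and has weight at most $|v|+2\rho$. Applying $\psi$ and averaging over $a$, we obtain
\begin{equation}\label{eq:lip}
|\psi(v)|\le|v|+8\rho.
\end{equation}
Now start with $V=W=\emptyset$. While some $x\in X$ has $|\psi(x)\setminus W|\ge2$, add $x$ to $V$ and add the elements of $\psi(x)$ to $W$. At the end, $|W|\ge2|V|$. For a uniformly random subset $v$ of $V$, each element of $W$ lies in $\psi(v)$ with probability $1/2$. By \eqref{eq:lip}, $|W|/2\le|V|/2+8\rho\le|W|/4+8\rho$, so $|W|\le32\rho$.
\end{proof}

\section{Arbitrary families of spanning complete bipartite graphs}\label{sec:general}

For the rest of the paper, write
\[
r=\ro(n,\cF_T),\qquad g=r-t\ge1,\qquad\Delta=n-2t,
\]
and let $\cC$ be a $T$-free code attaining the minimum in \eqref{eq:codim}. When $t$ is odd, we have $\codim\cC_0=r$. In that case $\tau\le r$ denotes the least odd weight in $\cC$, and $\cP$ is the partition from Proposition~\ref{prop:blocks}.

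\subsection{General bounds}

Our constructions for odd $t$ reverse Proposition~\ref{prop:blocks}.

\begin{lemma}\label{lem:construct}
Let $t$ be odd, and let $\cP'$ be a partition of $[n]$ into $t+2$ blocks of odd size. If some subspace $\cD$ of codimension at most $s$ in $\cE(\cP')$ has no word with weight in $T$, then $r\le t+2+s$.
\end{lemma}

\begin{proof}
Every word of $\one+\cD$ meets every block, so it has weight at least $t+2$. Thus $\cD+\{0,\one\}$ is $T$-free and has codimension at most $t+1+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with the upper bounds. Applying (F1) to the code $\{0,\one\}$ and using \eqref{eq:basic}, we get $r\le t+2+2d\log(en/(2d))$. In particular,
\begin{equation}\label{eq:gupper}
g=O(d\log(n/d)).
\end{equation}
If $t=2d$, then the other upper bound follows from Theorem~\ref{thm:known}(c). So let $t$ be odd, and put $m=t+2$. Partition $[n]$ into $m$ blocks of odd size, each of size at most $n/m+2\le3n/m$. There are a binary field $\F_q$ with $q\le12n$ and an additive subgroup $V$ of index at least $m$ with $3n/m\le|V|\le6n/m$. Identify the blocks with subsets of distinct cosets of $V$, as is often done for locally recoverable codes~\cite{TB}.

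If $v$ meets every block evenly, then $\sum_{x\in v}x\in V$. The equations $\sum_{x\in v}x^j=0$ for $j=1,3,\dots,2d-1$ therefore impose at most $\log|V|+(d-1)\log q$ binary conditions on such $v$. By (F2) and Lemma~\ref{lem:construct},
\[
r\le t+2+\log(6n/m)+(d-1)\log(12n)\le t+d\log n-\log t+O(d).
\]

We turn to the lower bound. For $t=2d$ it follows from Lemma~\ref{lem:kraw}, so let $t$ be odd. Let $A\ge4$ be a sufficiently large absolute constant. If $t\le n/4$ and $n/d\ge A$, then $\Delta\ge n/2$, and \eqref{eq:gupper} shows that Proposition~\ref{prop:gap} applies with $L\ge\frac12\log(n/d)$. Hence
\begin{equation}\label{eq:tau}
\tau\ge t-O(d)\qquad\text{whenever }t\le n/4\text{ and }n/d\ge A.
\end{equation}
If $n/t\le A$, then the lower bound follows from $r\ge t$. We may therefore use \eqref{eq:tau}.

Put $m=\max\{t,\tau+1\}$, so that $\tau\ge m-O(d)$. Add empty blocks to $\cP$ until there are $m$ blocks. The $d$ largest cover at least $dn/m$ coordinates. Consider the code on these coordinates consisting of all $v\in\cE(\cP)$ with $h(v)=0$, where $h$ comes from Proposition~\ref{prop:blocks}(b). It has codimension at most $r-\tau+49d$ and no word of weight $2d$. By Lemma~\ref{lem:kraw},
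\[
r\ge\tau-49d+d\log\frac n{32m}\ge m+d\log\frac nm-O(d).
\]
Since $x-d\log x$ is increasing for $x\ge2d$, we may replace $m$ by $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $x=t/d\ge2$ and $y=\log(n/d)$. The lower bound in Theorem~\ref{thm:main} equals $d(x+y-\log x-O(1))$, which is $(1-o(1))d(x+y)$ as $y\to\infty$. This gives (b), and also (c), where $y=(1-o(1))\log n$. It gives (a) when $y$ is large. When $y$ is bounded, (a) follows from $t\le r\le t+O(d)$.
\end{proof}

\subsection{The excess over $t$}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
We may assume that $g\le\varepsilon\Delta$ for a small absolute constant $\varepsilon>0$. In particular, $\Delta$ and $n$ are large, and Proposition~\ref{prop:gap} applies. If $t$ is even, then applying it to $z=0$ gives $g\ge t=2d$. Combined with $g\ge d\log(n/t)-O(d)$, this yields $g=\Omega(d\log(n/d))$.

Now let $t$ be odd and $d\ge2$. We have $t-g\le\tau\le t+g\le n/2$. By Proposition~\ref{prop:blocks}(a), there is a linear map $h\colon\cE(\cP)\to\F_2^{66g}$ with kernel $\cC_0$. Call $h(e)$ the \emph{value} of a pair $e$. No $d$ disjoint pairs have values summing to zero. By \eqref{eq:triples}, there are at least $n/9$ disjoint triples. Denote the values of the three pairs in the $i$th triple by $\alpha_i$, $\beta_i$ and $\gamma_i=\alpha_i+\beta_i$.

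If $d$ triples had the same $(\alpha_i,\beta_i)$, then we could pick one pair from each with total value zero. Indeed, use $\alpha$ throughout if $d$ is even, and use $\beta$ and $\gamma$ once each and $\alpha$ elsewhere if $d$ is odd. Hence $n/9\le d\,2^{132g}$, which suffices for $d\le5$.

For $d\ge6$, put $M=\lfloor(n-t-2d)/27\rfloor$, and note that $n-t-2d\ge\Delta$. Let $k\ge2$ be the largest even integer not exceeding $\min\{d/3,M/64\}$. We claim that
\begin{equation}\label{eq:claim}
132g\ge\frac k2\log\frac M{32k}.
\end{equation}
Suppose not. By Lemma~\ref{lem:kraw}, any $M$ vectors in $\F_2^{132g}$ include $w$ with sum zero, for every even $w\in[k,2k]$.

We first find an odd number of pairs with total value zero. Take $3M\le n/9$ of the triples. Let $\cD\subseteq\F_2^{3M}$ be spanned by the $k$-sets $I$ with $\sum_{i\in I}(\alpha_i,\beta_i)=0$. Every set of $M$ coordinates supports a nonzero word of $\cD$, so $\dim\cD>2M$ and $\cD$ is not self-orthogonal. Hence two of these $k$-sets, say $I$ and $J$, have odd intersection. Select the pair of value $\alpha_i$ for $i\in I\setminus J$, of value $\beta_i$ for $i\in J\setminus I$, and of value $\gamma_i$ for $i\in I\cap J$. These pairs have total value zero, and their number $|I\cup J|$ is odd and less than $2k$.

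Keep these pairs if $d$ is odd, and discard them otherwise. The number of pairs still needed to reach $d$ is even and at least $k$, so it is a sum of even numbers in $[k,2k]$. As long as at most $d$ pairs have been used, the unused coordinates contain at least $(n-\tau-1)/2-d\ge M$ disjoint pairs. We can thus add groups of pairs of the required sizes, each of total value zero, until we have exactly $d$ pairs. This contradiction proves \eqref{eq:claim}.

The logarithm in \eqref{eq:claim} is at least $1$. If $M/64\le d/3$, we get $g=\Omega(M)=\Omega(\Delta)$. Otherwise $k=\Theta(d)$ and $d<n/500$, so $M=\Omega(n)$ and $g=\Omega(d\log(n/d))$. This proves the first assertion.

The second assertion follows from the first and \eqref{eq:gupper}. For the third, the case $n=2t$ is in Theorem~\ref{thm:known}(d), which also gives $2\le g\le\Delta+1$ when $n>2t$. It remains to combine this with the first assertion and \eqref{eq:gupper}, noting that $t\log(n/(2t))=\Theta(\min\{\Delta,t\log(n/t)\})$.
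\end{proof}

\section{Families with bounded even parts}\label{sec:fixed}

The proof of Theorem~\ref{thm:main} used only $d$ blocks. For fixed $d$, the following lemma lets us use all of them.

\begin{lemma}\label{lem:many}
For every $d\ge1$ there is $c_d>0$ such that the following holds. Let $X$ be the union of $m\ge1$ disjoint blocks of size $p\ge3$, and let $h\colon\F_2^X\to\F_2^s$ be linear. Suppose that no $2d$-set in the kernel of $h$ meets every block evenly. Then $2^s\ge c_dm^{\lfloor d/2\rfloor}p^d$.
\end{lemma}

We postpone its proof and first deduce Theorem~\ref{thm:fixed}. Part (c) needs one more ingredient. A \emph{tri-coloured sum-free set} in $\F_2^s$ is a list of elements $(\alpha_i,\beta_i,\gamma_i)$ of $(\F_2^s)^3$ such that $\alpha_i+\beta_j+\gamma_k=0$ if and only if $i=j=k$. Every such list has length at most $3\theta^s$~\cite{BCCGNSU}, and there are such lists of length $\theta^{s-o(s)}$~\cite{Kle,KSS}.

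\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $t=2d$, the lower bound is in Theorem~\ref{thm:main}, so let $t$ be odd. Since $g=O_d(\log n)$ and $\Delta\ge2\sqrt n$, Proposition~\ref{prop:gap} gives $\tau\ge t-O_d(1)$. Also $\tau\le t+g\le n/2$.

Put $p=\max\{3,\lfloor n/(2\tau+2)\rfloor\}\ge n/(8\tau)$. Inside the blocks of $\cP$, choose as many disjoint $p$-sets as possible, say $m$. Then $mp\ge n/9$. For $p=3$ this is \eqref{eq:triples}, and otherwise at most $(\tau+1)p\le n/2$ coordinates are left over. Applying Lemma~\ref{lem:many} to these sets and the map $h$ from Proposition~\ref{prop:blocks}(b), we obtain
\[
r-\tau+48d\ge\log\big(c_d(mp)^{\lfloor d/2\rfloor}p^{\lceil d/2\rceil}\big)\ge d\log n-\lceil d/2\rceil\log\tau-O_d(1).
\]
We may replace $\tau$ by $t$. If $\tau<t$, this is because $\tau\ge t-O_d(1)$. If $\tau>t$, it is because $x-\lceil d/2\rceil\log x$ is increasing for $x\ge2d$. This proves the general lower bound, and (a) follows from Theorem~\ref{thm:main}.

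In (b) and (c), $t$ is odd for large $n$. Since $t\ge n/3$, we can partition $[n]$ into $t+2$ blocks of size $1$ or $3$. Write the blocks of size $3$ as $\{x_i,y_i,z_i\}$. A $2j$-set meeting every block evenly consists of $j$ pairs from distinct blocks. We apply Lemma~\ref{lem:construct}, taking for $\cD$ the sets of this kind in the kernel of a suitable linear map $f$.

For (b), we use a parity device similar to one in~\cite{Sid}. By (F2), there are vectors $b_i$ of dimension $\frac{d-1}2\log n+O(d)$ such that no nonempty set of at most $d$ of them sums to zero, namely $b_i=(1,a_i,a_i^3,\dots,a_i^{d-2})$ for distinct field elements $a_i$. Put $f(x_i)=(b_i,0)$, $f(y_i)=(0,1)$ and $f(z_i)=0$. A word of $\cD$ of weight at most $2d$ contains no $x_i$. It is then a union of an even number of pairs $\{y_i,z_i\}$, so its weight is a multiple of $4$. Thus $r\le t+\frac{d-1}2\log n+O(d)$, matching the lower bound.

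For (c), take a tri-coloured sum-free set of length $n$ in dimension $(1+o(1))\log n/\log\theta$. Put $f(x_i)=0$, $f(y_i)=(\alpha_i,1,0)$ and $f(z_i)=(\beta_i,0,1)$, so that $f(y_i)+f(z_i)=(\gamma_i,1,1)$. The last two coordinates exclude words of weight $2$. They show that a word of weight $4$ would give $\alpha_i=\alpha_j$, $\beta_i=\beta_j$ or $\gamma_i=\gamma_j$ with $i\ne j$. They also show that a word of weight $6$ would give $\alpha_i+\beta_j+\gamma_k=0$ with $i,j,k$ distinct. All of these are impossible, which proves the upper bound.

Conversely, take $n/9$ disjoint triples in $\cP$ and the map $h$ from Proposition~\ref{prop:blocks}(b), whose target has dimension at most $g+O(1)$. Let $\alpha_i,\beta_i,\gamma_i$ be the images of the three pairs in the $i$th triple. A relation $\alpha_i+\beta_j+\gamma_k=0$ gives a word of weight $6$ in $\cC$ if the indices are distinct, and a word of weight $4$ if exactly two coincide. So we have a tri-coloured sum-free set, and $n/9\le3\theta^{g+O(1)}$.
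\end{proof}

We prove Lemma~\ref{lem:many} by the delta-system method, which Frankl and F\"uredi~\cite{FF} used for families with one forbidden intersection. A \emph{sunflower} with \emph{kernel} $Q$ is a family of sets any two of which intersect exactly in $Q$. The parts of these sets outside $Q$ are its \emph{petals}.

\begin{theorem}[F\"uredi~\cite{Fur}]\label{thm:furedi}
For all $q$ and $\kappa$ there is $\delta>0$ with the following property. Every finite family of $q$-sets has a subfamily $\cG$, containing at least a $\delta$-fraction of its members, such that the intersection of any two distinct members of $\cG$ is the kernel of a sunflower formed by $\kappa$ members of $\cG$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Put $k=\lfloor d/2\rfloor$, and let $\ell$ be large in terms of $d$. If $m<\ell$, apply Lemma~\ref{lem:kraw} to one block. Otherwise, suppose for a contradiction that $2^s<c_dm^kp^d$, where $c_d$ is sufficiently small. Call a set \emph{balanced} if it lies in the kernel of $h$ and meets every block evenly. We will find a balanced $2d$-set.

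\medskip\noindent\emph{Configurations.}
Assign $\mu=\lfloor m/\ell\rfloor$ blocks to each \emph{position} $j\in[\ell]$, using no block twice. In every block, fix three disjoint lists of $\nu=\lfloor p/3\rfloor$ elements, numbered $0,1,2$. A \emph{configuration} $u$ selects, for each position $j$, one of its blocks and elements $u_j^0,u_j^1,u_j^2$ from the three lists of that block. Thus it is described by $\ell$ block indices in $[\mu]$ and $3\ell$ list indices in $[\nu]$. For $\sigma\in\{1,2\}^\ell$, put
\[
u[\sigma]=\bigcup_{j\in[\ell]}\{u_j^0,u_j^{\sigma_j}\}.
\]
Let $\hat u$ consist of the $3\ell$ selected elements and the $2^\ell$ labels $(\sigma,h(u[\sigma]))$. Apply Theorem~\ref{thm:furedi} to the sets $\hat u$, with $q=3\ell+2^\ell$ and $\kappa=2q+1$. We regard $\cG$ as a set of configurations.

\medskip\noindent\emph{Moves.}
A \emph{move} at $u\in\cG$ is a nonempty set $P$, together with some $\sigma$, for which there is a \emph{witness} $v\in\cG$ satisfying three conditions:
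\[
u[\sigma]\setminus v[\sigma]=P,\qquad h(u[\sigma])=h(v[\sigma]),\qquad v\text{ agrees with }u\text{ at all positions not met by }P.
\]
The values of $\sigma$ at positions not met by $P$ are irrelevant. The set $u[\sigma]+v[\sigma]$ is balanced and has size $2|P|$, so no move has $|P|=d$.

Whether $v$ is a witness depends only on $\hat u\cap\hat v$. This intersection is the kernel of a sunflower with $2q+1$ petals. So, given any configuration $w$, we can choose the witness $v$ so that $\hat v\setminus\hat u$ is disjoint from $\hat w$.

It follows that if $(P,\sigma)$ and $(P',\sigma)$ are moves, then so is $(P\cup P',\sigma)$. Indeed, choose witnesses $v$ and $v'$ with $\hat v'\setminus\hat u$ disjoint from $\hat v$. Then $v\ne v'$ and $\hat v\cap\hat v'\subseteq\hat u$. In a sunflower with kernel $\hat v\cap\hat v'$, a member whose petal avoids $\hat u$ is the required witness.

\medskip\noindent\emph{Finding many moves.}
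A \emph{window} consists of a set $K$ of $k$ positions and, if $d$ is odd, one further position $j_0$. A move $(P,\sigma)$ \emph{lies in} the window if $P$ uses only positions in $K$ and possibly, for odd $d$, the element $u_{j_0}^0$. In this case $|P|\le d$.

Fix $\sigma$ and a window. Divide the configurations into classes by fixing all indices except the following: for $j\in K$, the block index and the list indices of $u_j^0$ and $u_j^{\sigma_j}$; and, for odd $d$, the list index of $u_{j_0}^0$. Each class has $\mu^k\nu^d$ members. If two members of $\cG$ in one class have the same value $h(u[\sigma])$, then each witnesses a move $(P,\sigma)$ at the other that lies in the window. So at most $2^s$ members of $\cG$ in each class have no such move.

The number of choices of $\sigma$ and the window is bounded in terms of $d$, and $c_d$ is small. Hence some $u\in\cG$ has, for every $\sigma$ and every window, a move $(P,\sigma)$ lying in that window. Fix this $u$.

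\medskip\noindent\emph{Repeating a position.}
The \emph{pattern} of a move lists, for the positions $j$ met by $P$ in increasing order, the value $\sigma_j$ and which of $u_j^0,u_j^{\sigma_j}$ belong to $P$. Colour each set of at most $k+1$ positions by the set of patterns of the moves meeting exactly those positions. By Ramsey's theorem, there are $(k+1)d$ positions among which the colour of a set depends only on its size. Split them into $k+1$ consecutive runs of $d$ positions, and fix a window made of first positions of runs.

Let $(P,\sigma)$ be a move in this window, and let $j$ be a position met by $P$. We may take $\sigma$ to be constant on each run. Shifting $j$ within its run gives another move. By taking unions, we can therefore enlarge the move by up to $d-1$ copies of its part at $j$.

If $P$ has just one element at some position, this produces a move of size exactly $d$. So every move in the window has two elements at each position it meets, and these positions form a nonempty subset $J$ of $K$. If $d$ is even, enlarging $J$ to $k$ positions again produces a move of size $d$. We may thus assume that $d=2k+1$.

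\medskip\noindent\emph{The odd case.}
Each move in the window defines a subcube of $\{1,2\}^K$, by fixing the values of $\sigma$ on $J$. By the choice of $u$, these subcubes cover $\{1,2\}^K$. Take a minimal subcover, one of its subcubes, and a point that only this subcube covers. Flip one coordinate of the point that the subcube fixes, and take a subcube in the subcover containing the new point. We obtain moves $(P,\sigma)$ and $(P',\sigma')$, on position sets $J,J'\subseteq K$, such that $\sigma$ and $\sigma'$ differ at exactly one position of $J\cap J'$.

Enlarge the first move until $|J\cup J'|=k$; this does not change $J\cap J'$. Choose witnesses $v$ and $v'$ such that $\hat v'\setminus\hat u$ is disjoint from $\hat v$. The set $u[\sigma]+v[\sigma]+u[\sigma']+v'[\sigma']$ is balanced. It consists of $P+P'$ and $|P|+|P'|$ elements outside $\hat u$, so its size is
\[
\big(2|J\triangle J'|+2\big)+2|J|+2|J'|=4|J\cup J'|+2=2d.
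\]
This is the desired contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For $d=o(n)$, Corollary~\ref{cor:main} leaves a factor of at most $2+o(1)$ undetermined. This uncertainty comes entirely from the set $T_0$ of even elements of $T$.

\begin{proposition}\label{prop:additive}
If $d=o(n)$, then $\ro(n,\cF_T)=(1+o(1))\big(t+\ro(n,\cF_{T_0})\big)$.
\end{proposition}

\begin{proof}
Put $r_0=\ro(n,\cF_{T_0})$. By Corollary~\ref{cor:main}, $d=o(r_0)$ and $r_0=o(n)$. The upper bound is in \eqref{eq:basic}. The lower bound follows from $r\ge\max\{t,r_0\}$ if $t=2d$ or $t>n/4$. Otherwise, \eqref{eq:tau} gives $\tau\ge t-o(r)$.

Let $Z\in\cC$ have weight $\tau\le r$. By (F1), there is an even code $\cB\subseteq\F_2^Z$ with minimum distance greater than $2d$ and dimension at least $\tau-1-2d\log(er/(2d))=\tau-o(r)$. If $v=c+\beta$ with $c\in\cC_0$ and $\beta\in\cB$, then \eqref{eq:join} gives $|\beta|\le|v\cap Z|+|c\setminus Z|=|v|$. Hence $\cC_0\cap\cB=\{0\}$, and every word of $\cC_0+\cB$ of weight at most $2d$ lies in $\cC_0$. Thus $\cC+\cB$ is $T_0$-free, and $r_0\le r-\dim\cB\le r-t+o(r)$.
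\end{proof}

For odd $n$ and $T_0=\{2,4,\dots,2d\}$, \eqref{eq:codim} shows that $\ro(n,\cF_{T_0})$ is exactly the least redundancy of an even code of length $n$ and minimum distance greater than $2d$. For $d=n^{\alpha}$ with $0<\alpha<1$, this is the classical problem of closing the gap between the Hamming bound and the BCH and Gilbert--Varshamov constructions. Extending Corollary~\ref{cor:main}(c) to this range for all $T$ would solve that problem. We have no such reduction for a single forbidden weight, which might be easier.

\begin{problem}
Let $0<\alpha<1$ and $d=\lfloor n^\alpha\rfloor$. Is $\ro(n,K_{2d,n-2d})=(1+o(1))d\log(n/d)$?
\end{problem}

Some restriction on $t$ is necessary in Theorem~\ref{thm:fixed}. For $n\equiv7\pmod8$, shorten a doubly even self-dual code of length $n+1$ and minimum distance $\Omega(n)$~\cite{MST}, and adjoin $\one$. All odd weights in the resulting code are $3$ modulo $4$. Hence $\ro(n,\cF_T)\le(n+1)/2$ whenever $d$ is fixed, $n$ is large and all odd elements of $T$ are $1$ modulo $4$.

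Away from $n/2$, our bounds for fixed $d\ge3$ differ in the coefficient of $\log t$. Theorem~\ref{thm:fixed}(c) suggests that the answer may be delicate.

\begin{problem}
For fixed $d\ge3$, odd $n$ and odd $t=n^{\alpha+o(1)}$ with $0<\alpha<1$, determine the asymptotics of $\ro(n,\cF_{\{2d,t\}})-t$.
\end{problem}

\end{document}
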